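# Secure Communication over Dirty Paper Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Gaussian wire-tap channel with additive Gaussian interference is studied, where only the source node knows the interference, and knows it noncausally. Outside special parameter ranges, the secrecy capacity of this channel has been known only to within half a bit, even in the scalar degraded case. A parallel model with vector subchannels is first considered, and an outer bound on the rates of a confidential message and a secret key is derived for arbitrary channel matrices. The bound is then shown to give the capacity region for degraded subchannels. In particular, the secrecy capacity and the secret key capacity are established for every multiple antenna channel whose wire-tapper would be degraded without the interference, regardless of how the interference enters the two outputs. Explicit formulas are obtained for the classical scalar channel. The results are finally applied to fading channels.

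# 1 Introduction

The secrecy capacity of the wire-tap channel [1] was found for Gaussian noise in [2]. Costa showed in [3] that Gaussian interference known in advance at the transmitter does not reduce the ordinary capacity. The two models were combined by Mitrpant, Vinck and Luo in [4], where the interference, or state, $S$ can help to hide the message. With input $X$, destination output $Y$ and wire-tapper output $Z$, the secrecy capacity satisfies [5, 6]

$$\max\min\{I(U;Y)-I(U;S),\ I(U;Y)-I(U;Z)\}\le C_s\le\max\min\{I(X;Y|S),\ I(X,S;Y|Z)\}. \tag{1}$$

These bounds meet only for some channel parameters. El-Halabi, Liu, Georghiades and Shamai showed in [6] that they are within half a bit for the scalar degraded Gaussian channel. For the secret key capacity of the same channel, bounds that meet asymptotically were given in [7]. More general inner bounds, which are tight for other special classes, were developed in [8–10]. To our knowledge, both Gaussian capacities have remained open.

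In this paper, we determine both capacities and the whole tradeoff between them. We allow multiple antennas and arbitrarily correlated interference at the two receivers. We require only that the wire-tapper be degraded when the state is given.

Our starting point is the treatment of the fading broadcast channel with confidential messages by Liang, Poor and Shamai [11]. They split the converse over parallel subchannels by conditioning on outputs of the other subchannels. They then replace each subchannel by a physically degraded one with the same marginals, and control all of its rate bounds by one parameter. We follow this plan with a different parameter, namely the destination's error covariance for the state and the input. We also use the three-case max-min principle of [11, Lemma 2], which originates in [12]. There it gives the power allocation. Here it selects the degraded channel on which the converse is carried out.

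We first derive an outer bound for arbitrary subchannels. It differs from the Gaussian evaluation of the lower bound in (1) by a single term. We then show that, for degraded subchannels, an additional layer of dirty paper coding recovers this term without loss of secrecy.

We use $\preceq$ for the positive semidefinite order, $X_l^n$ for $(X_{l1},\ldots,X_{ln})$, and $\bar\lambda$ for $1-\lambda$. Logarithms are natural.

Section 2 treats the parallel channel, and Sections 3 and 4 treat scalar and fading channels. Section 5 gives numerical examples. The two longer proofs are in the appendices.

We note that several of our tools come from other work. Channel enhancement is due to [13], and was applied to secrecy problems in [14–16]. Our Lemma 3 is closest to its use in [15, 16]. Lemma 2 is a form of the crossing property of the minimum mean square error (MMSE) [17]. Charging the message rate for what the destination learns about the state is an idea from state amplification and information embedding [18–20]. The coding scheme is a variant of those in [5, 8, 10]. Our contribution is the converse.

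# 2 Parallel Dirty Paper Wire-tap Channels

## 2.1 Channel Model

There are $L$ independent real vector subchannels. At time $i$, subchannel $l$ has input $X_{li}$, state $S_{li}\in\mathbb R^{m_l}$, and outputs

$$Y_{li}=H_lV_{li}+N_{li},\qquad Z_{li}=G_lV_{li}+N'_{li},\qquad V_{li}=\begin{bmatrix}S_{li}\\X_{li}\end{bmatrix}. \tag{2}$$

The states and noises are independent standard Gaussian vectors. Other covariances can be absorbed into the matrices, which we partition as $H_l=[H_l^s\ \ H_l^x]$ and $G_l=[G_l^s\ \ G_l^x]$. Every input sequence must satisfy $\frac1n\sum_{i,l}\|X_{li}\|^2\le P$. We assume that $P>0$ and that some $H^x_l$ is nonzero.

An $(e^{nR_1},e^{nR_2},n)$ code has three parts:

- a message $W_1$, uniform over $\{1,\ldots,e^{nR_1}\}$ and independent of the states;
- a stochastic encoder that maps $W_1$ and all state sequences to the inputs and to a key $W_2\in\{1,\ldots,e^{nR_2}\}$;
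- a decoder that estimates $(W_1,W_2)$ from $Y^n=(Y_1^n,\ldots,Y_L^n)$.

A pair $(R_1,R_2)$ is *achievable* if there is a sequence of codes whose error probability tends to zero and for which

$$\frac1nH(W_1,W_2|Z^n)\to R_1+R_2. \tag{3}$$

The *capacity region* $\mathcal C$ is the closure of the set of achievable pairs. The *secrecy capacity* $C_s$ and the *secret key capacity* $C_k$ are the largest values of $R_1$ and $R_2$ in $\mathcal C$. As in [11, Lemma 1], $\mathcal C$ does not change if the noises of the two receivers are made dependent.

## 2.2 An Outer Bound

Let $\mathcal G$ be the set of choices of zero mean jointly Gaussian vectors $(U_l,S_l,X_l)$, $l=1,\ldots,L$, independent of the noises, such that $S_l$ is standard, $I(U_l;S_l)<\infty$ and $\sum_l\mathrm E\|X_l\|^2\le P$.

**Theorem 1.** *For arbitrary $H_l$ and $G_l$, every $(R_1,R_2)\in\mathcal C$ satisfies, for some choice in $\mathcal G$,*

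$$\begin{aligned}R_1&\le\sum_l\big[I(U_l;Y_l)-I(U_l;S_l)+I(X_l;Z_l|S_l,U_l)\big],\\ R_1+R_2&\le\sum_l\big[I(U_l;Y_l)-I(U_l;Z_l)\big].\end{aligned} \tag{4}$$

The proof is given in Appendix A.

**Remark 1.** *The same $U_l$ appears in both bounds in (4). The upper bound in (1) in effect lets the encoder choose one auxiliary variable for reliability and another for secrecy.*

## 2.3 Degraded Subchannels

We now assume that the subchannels can be divided into a set $A$ and its complement such that

$$(G_l^x)^TG_l^x\preceq(H_l^x)^TH_l^x\quad\text{for }l\in A,\qquad H_l^TH_l\preceq G_l^TG_l\quad\text{for }l\in A^c. \tag{5}$$

For $l\in A$, there is no condition on the state gains $H_l^s$ and $G_l^s$. For $l\in A^c$, the destination's output is a degraded version of the wire-tapper's.

**Theorem 2.** *Under (5), the capacity region is*

$$\mathcal C=\bigcup_{\mathcal G}\left\{\begin{array}{l}(R_1,R_2)\in\mathbb R_+^2:\\[2pt] R_1\le\displaystyle\sum_{l\in A}\big[I(U_l;Y_l)-I(U_l;S_l)\big]+\sum_{l\in A^c}I(X_l;Y_l|S_l)\\ R_1+R_2\le\displaystyle\sum_{l\in A}\big[I(U_l;Y_l)-I(U_l;Z_l)\big]\end{array}\right\}. \tag{6}$$

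**Corollary 1.** *If $L=1$ and $(G^x)^TG^x\preceq(H^x)^TH^x$, then the lower bound in (1) is the secrecy capacity, and it is attained by jointly Gaussian $(U,S,X)$.*

The next lemma removes the extra term in (4). We omit the index $l$.

**Lemma 1.** *Consider a subchannel in $A$ and a choice $(U,S,X)$ from $\mathcal G$. There is a linear function $U'$ of $(U,S,X)$ such that $U^*=(U,U')$ satisfies*

$$\begin{aligned}I(U^*;Y)-I(U^*;S)&\ge I(U;Y)-I(U;S)+I(X;Z|S,U),\\ I(U^*;Y)-I(U^*;Z)&\ge I(U;Y)-I(U;Z).\end{aligned}$$

*Proof.* By (5), $G^x=DH^x$ for a matrix $D$ with $\|D\|\le1$. We may therefore take

$$Z=DY+(G^s-DH^s)S+N'', \tag{7}$$

where $N''$ is independent noise with covariance $I-DD^T$. In particular, $I(X;Z|S,U)\le I(X;Y|S,U)$.

Let $X'=X-\mathrm E[X|S,U]$. Then $Y=H^xX'+S'+N$, where $S'$ is a linear function of $(S,U)$. Define $\Lambda$ by $\mathrm E[X'|H^xX'+N]=\Lambda(H^xX'+N)$, and let $U'=X'+\Lambda S'$. This is Costa's auxiliary variable for input $X'$ and interference $S'$. The difference

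$$U'-\Lambda Y=X'-\Lambda(H^xX'+N)$$

is independent of $(S,U,H^xX'+N)$, and hence of $(S,U,Y)$. Thus $I(U';S|U,Y)=0$.

By the chain rule,

$$I(U;Y)-I(U;S)+I(X;Y|S,U)=I(V;Y)-I(S;U,Y), \tag{8}$$

and the same identity holds for $U^*$. The right side has the same value for $U$ and $U^*$. Moreover, $I(X;Y|S,U^*)=0$, because $X$ is a function of $(S,U^*)$. This proves the first inequality. The second holds because (7) gives

$$I(U';Z|U)\le I(U';Y,S|U)=I(U';Y|U).\qquad\square$$

*Proof of Theorem 2.* The achievability is shown in Appendix B. For the converse, replace $G_l$ by $H_l$ for $l\in A^c$. This degrades the wire-tapper and can only enlarge $\mathcal C$. Now apply Theorem 1. A subchannel in $A^c$ contributes zero to the second bound in (4). By (8), it contributes at most $I(V_l;Y_l)-I(S_l;Y_l)=I(X_l;Y_l|S_l)$ to the first. For $l\in A$, replace $U_l$ by the variable $U_l^*$ of Lemma 1. $\square$

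**Remark 2.** *Without interference, the subchannels in $A^c$ are useless for a confidential message [11, Remark 3]. Here they act as a public link that helps the destination decode a description of the state. Public links play a similar role in [8]. Section 5 gives an example.*

# 3 Scalar Dirty Paper Wire-tap Channels

In this section, each subchannel is the channel of [4]:

$$Y_l=X_l+S_l+N_l,\qquad Z_l=X_l+S_l+N'_l. \tag{9}$$

Here $S_l$, $N_l$ and $N_l'$ have positive variances $Q_l$, $\mu_l^2$ and $\nu_l^2$. Condition (5) holds with $A=\{l:\mu_l<\nu_l\}$.

For a subchannel in $A$, we use parameters $t,\alpha,\beta\ge0$ with $\alpha+\beta\le\pi/2$, and define

$$a=\sqrt{\frac t{t+\mu^2}},\qquad b=\sqrt{\frac t{t+\nu^2}},\qquad p=t+Q-2\sqrt{tQ}\cos\beta,$$

$$r_1=\frac12\log\frac{\sin^2(\alpha+\beta)}{1-a^2\cos^2\alpha},\qquad r_2=\frac12\log\frac{1-b^2\cos^2\alpha}{1-a^2\cos^2\alpha}. \tag{10}$$

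For a subchannel in $A^c$, the only parameter is the power $p\ge0$, and we set $r_1=\frac12\log(1+p/\mu^2)$ and $r_2=0$.

**Corollary 2.** *The capacity region of (9) consists of the nonnegative pairs that satisfy $R_1\le\sum_lr_{l1}$ and $R_1+R_2\le\sum_lr_{l2}$ for some parameters with $\sum_lp_l\le P$.*

*Proof.* Only $l\in A$ needs an argument. We regard random variables as vectors with inner product $\mathrm E[\xi\eta]$. Let $T=X+S$ have variance $t$. Let $\beta$ be the angle between the lines through $T$ and $S$, and let $\alpha$ be the angle between $T$ and the span of the components of $U$. If $t=0$, take $\alpha=0$ and $\beta=\pi/2$. Then $\mathrm EX^2\ge p$, and

$$I(U;Y)=-\tfrac12\log(1-a^2\cos^2\alpha),\qquad I(U;Z)=-\tfrac12\log(1-b^2\cos^2\alpha).$$

The triangle inequality for angles gives $I(U;S)\ge-\log\sin\min\{\alpha+\beta,\pi/2\}$. If $\alpha+\beta>\pi/2$, reducing $\alpha$ to $\pi/2-\beta$ increases both resulting rate bounds. Conversely, equality holds throughout when $U$ is scalar and $U,T,S$ lie in this order in a plane. $\square$

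**Theorem 3.** *Let $L=1$ and $\mu<\nu$. Then $C_s=\max f_s(t,c)$ and $C_k=\max f_k(t,c)$, where both maxima are over $t\ge0$ and $0\le c\le1$ with $t+Q-2c\sqrt{tQ}\le P$, and*

$$f_s=\begin{cases}\dfrac12\log\dfrac{1-b^2}{1-a^2},&\text{Case 1: }c\le b,\\[8pt] \dfrac12\log\dfrac{1-a^2c^2}{1-a^2},&\text{Case 2: }a^2c\ge b,\\[8pt] -\dfrac12\log\left(1-\dfrac{(a^2-b^2)(1-c^2)}{(1-bc)^2}\right),&\text{Case 3: otherwise,}\end{cases} \tag{11}$$

$$f_k=\begin{cases}\dfrac12\log\dfrac{1-b^2}{1-a^2},&c\le a,\\[8pt] \dfrac12\log\left(1+\dfrac{(a^2-b^2)(1-c^2)}{(1-ac)^2}\right),&c>a.\end{cases} \tag{12}$$

*Proof.* Put $c=\cos\beta$ and $s=\sin\beta$. If $t=0$ or $s=0$, only the pair $(0,0)$ is possible, in agreement with (11) and (12). Otherwise let $u=\tan\alpha\in[0,c/s]$. Then

$$e^{2r_1}=\frac{(uc+s)^2}{u^2+1-a^2}=\frac{u^2+1-(c-us)^2}{u^2+1-a^2},\qquad e^{2r_2}=\frac{u^2+1-b^2}{u^2+1-a^2}.$$

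The rate $r_2$ decreases in $u$. The rate $r_1$ increases up to $u_0=(1-a^2)c/s$ and then decreases. Furthermore, $r_1\ge r_2$ exactly when $u\ge(c-b)/s$. Hence $\min\{r_1,r_2\}$ is maximized at $u=0$ in Case 1, at $u=u_0$ in Case 2, and at $u=(c-b)/s$ in Case 3.

For the key, we maximize $r_2$ subject to $r_1\ge0$, which gives $u=\max\{0,(c-a)/s\}$. Substitution yields (11) and (12). $\square$

**Remark 3.** *The expressions in Cases 1 and 2 are the two terms of the upper bound in (1). Case 3 is where that bound is loose.*

# 4 Fading Dirty Paper Wire-tap Channels

We next consider

$$Y_i=h_{1i}(X_i+S_i)+N_i,\qquad Z_i=h_{2i}(X_i+S_i)+N_i'. \tag{13}$$

The process $\underline h_i=(h_{1i},h_{2i})$ is stationary, ergodic and independent of the message, state and noises. Its components take finitely many nonzero real values. We assume that all three nodes know the fading sequence in advance. For each fading state $\underline h$, we define $p(\underline h)$, $r_1(\underline h)$ and $r_2(\underline h)$ as in Section 3, with noise variances $\mu^2/h_1^2$ and $\nu^2/h_2^2$.

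**Corollary 3.** *The capacity region of (13) consists of the nonnegative pairs that satisfy*

$$R_1\le\mathrm E\,r_1(\underline h),\qquad R_1+R_2\le\mathrm E\,r_2(\underline h)$$

*for some parameters, depending on $\underline h$, with $\mathrm E\,p(\underline h)\le P$.*

*Proof.* Suppose that subchannel $l$ of (2) is used $n_l$ times, where $n_l/n\to\pi_l>0$. In the appendices, replace $n$ by $n_l$ in every quantity belonging to subchannel $l$. This gives Theorem 2 with weights $\pi_l$ in all sums, including the power constraint.

Now sort the time instants of (13) by fading state. The fraction spent in each state converges to its probability $\pi_l$. For the achievability, use the first $(\pi_l-\epsilon)n$ occurrences of each state and let $\epsilon\to0$. For the converse, Markov's inequality gives fading sequences with the correct limiting frequencies on which both the error probability and the deficit in (3) vanish. Fixing these sequences gives codes for the weighted parallel channel. $\square$

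# 5 Numerical Results

We consider the channel of Theorem 3 as $Q\to\infty$. The power constraint forces $t/Q\to1$ and $t(1-c^2)\le P$. The limits of (11) and (12) are nondecreasing functions of $t(1-c^2)$, and the value $P$ is attained when $X$ is independent of $S$. Hence

$$C_s\to\begin{cases}\frac12\log(1+P/\mu^2),&P\le\nu^2-2\mu^2,\\[2pt] -\frac12\log\left(1-\dfrac{4P(\nu^2-\mu^2)}{(P+\nu^2)^2}\right),&\nu^2-2\mu^2<P<\nu^2,\\[6pt] \frac12\log(\nu^2/\mu^2),&P\ge\nu^2,\end{cases}$$

$$C_k\to\frac12\log\left(1+\frac{4P'(\nu^2-\mu^2)}{(P'+\mu^2)^2}\right),\qquad P'=\min\{P,\mu^2\}.$$

The following table lists the limiting values, in bits, for $\mu^2=1$ and $\nu^2=5/4$.

| $P$ | Upper bound on $C_s$ in (1) | $C_s$ | $C_k$ |
|---|---|---|---|
| 0.1 | 0.069 | 0.041 | 0.057 |
| 0.25 | 0.161 | 0.085 | 0.107 |
| 0.5 | 0.161 | 0.129 | 0.145 |
| 1 | 0.161 | 0.159 | 0.161 |

The earlier bound can be too large by an arbitrary factor. For $\mu^2=1$, $\nu^2=1+\epsilon$ and $P=\epsilon$, it behaves as $\epsilon/2$ nats when $\epsilon\to0$, whereas $C_s$ behaves as $2\epsilon^2$.

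To illustrate Remark 2, take the row $P=1/4$ and add a second subchannel with $\mu_2^2=\nu_2^2=1/72$. This subchannel alone has zero secrecy capacity. Give each subchannel power $1/8$. On the first, take $X$ independent of $S$ and $\alpha=0$. The two sums in Corollary 2 then tend to $\frac12\log\frac18+\frac12\log10$ and $\frac12\log\frac54$, which are equal. The secrecy capacity thus rises from 0.085 to 0.161 bit at the same total power.

# 6 Conclusions

We have found the region of confidential message and secret key rates for dirty paper wire-tap channels that are degraded given the state. The result extends to parallel channels that also contain reversely degraded subchannels. It settles the scalar channel of [4] for all parameter values.

Theorem 1 also holds when (5) fails, for example when the wire-tapper has the larger input gain and the state gains are not proportional to the input gains. We have not determined the capacity in that case.

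# Appendix

# A Proof of Theorem 1

For $\Gamma\succeq0$, an *observation of $V^n$ with precision $\Gamma$* is the sequence $\Gamma^{1/2}V_i+N_i$, with fresh standard Gaussian noise. By sufficiency, $HV_i+N_i$ is equivalent to an observation with precision $H^TH$. Two observations with independent noises are together equivalent to one whose precision is the sum.

For a Gaussian vector with covariance $B$, the mutual information and the error covariance of such an observation are

$$\phi(\Gamma,B)=\tfrac12\log\det(I+B\Gamma),\qquad\Sigma(\Gamma,B)=(I+B\Gamma)^{-1}B.$$

They are related through the identity

$$I+\Sigma(\Gamma,B)(\Gamma'-\Gamma)=(I+B\Gamma)^{-1}(I+B\Gamma'). \tag{14}$$

We first show that one error covariance controls both stronger and weaker observations.

**Lemma 2.** *Let $V^n$ have finite second moments, and let $(V^n,\Omega)$ be independent of the observation noises. Let $O_\Gamma$ be an observation with precision $\Gamma$, and put $\Sigma=\frac1n\sum_i\mathrm E\,\mathrm{Cov}(V_i|O_\Gamma,\Omega)$. If $\Gamma'\succeq\Gamma$ or $0\preceq\Gamma'\preceq\Gamma$, then $I+\Sigma(\Gamma'-\Gamma)$ has positive eigenvalues, and*

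$$I(V^n;O_{\Gamma'}|\Omega)-I(V^n;O_\Gamma|\Omega)\le\frac n2\log\det\big(I+\Sigma(\Gamma'-\Gamma)\big). \tag{15}$$

*Proof.* Suppose that $\Delta=\Gamma'-\Gamma\succeq0$. The left side is $I(V^n;O_\Delta|O_\Gamma,\Omega)$. The average conditional covariance of $O_\Delta$ is $I+\Delta^{1/2}\Sigma\Delta^{1/2}$. Hence (15) follows from the Gaussian maximum entropy bound and the concavity of $\log\det$.

Suppose instead that $\Delta=\Gamma-\Gamma'\succeq0$. For $0\le\tau\le1$, let $C_\tau$ be the average error covariance of $\Delta^{1/2}V_i$ given $(O_{\Gamma'},O_{\tau\Delta},\Omega)$. Then $C_1=\Delta^{1/2}\Sigma\Delta^{1/2}$. For any random vector $\xi$ with finite second moments, the derivative of $I(\xi;\sqrt\tau\xi+N)$ in $\tau$ is half the MMSE [18]. Applying this conditionally on $(O_{\Gamma'},\Omega)$, we obtain

$$I(V^n;O_\Gamma|\Omega)-I(V^n;O_{\Gamma'}|\Omega)=\frac n2\int_0^1\operatorname{tr}C_\tau\,d\tau.$$

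We can update the estimate at level $\tau$ linearly from an additional observation $O_{(1-\tau)\Delta}$, with the same gain matrix for all $i$. The best such gain shows that

$$C_1\preceq C_\tau\big(I+(1-\tau)C_\tau\big)^{-1}.$$

Let $c_j$ be the ordered eigenvalues of $C_1$. Taking $\tau=0$ shows that $c_j<1$. In general, the $j$th eigenvalue of $C_\tau$ is at least $c_j/(1-(1-\tau)c_j)$. The integral is therefore at least $-\sum_j\log(1-c_j)$, which is (15). $\square$

We next place the destination between two ordered observations.

**Lemma 3.** *Let $K\succ0$, $\Gamma_0\succeq\Gamma_2\succeq0$, $\Gamma_1\succeq0$ and $0\le\lambda\le1$. Define*

$$f(B)=\lambda\phi(\Gamma_0,B)+\bar\lambda\phi(\Gamma_2,B)-\phi(\Gamma_1,B),\qquad0\preceq B\preceq K.$$

*Suppose that, at the point $B$, the derivative of $f$ is nonpositive in every feasible direction. Then there are $\tilde\Gamma_k\succeq\Gamma_k$, $k=0,1,2$, with $\tilde\Gamma_0\succeq\tilde\Gamma_1\succeq\tilde\Gamma_2$ and the following property. With $\Delta_k=\tilde\Gamma_k-\tilde\Gamma_1$,*

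$$\phi(\tilde\Gamma_1,K)+\frac\lambda2\log\det(I+\Sigma\Delta_0)+\frac{\bar\lambda}2\log\det(I+\Sigma\Delta_2)\le\phi(\Gamma_1,K)+f(B) \tag{16}$$

*for every symmetric $\Sigma$ for which $I+\Sigma\Delta_0$ and $I+\Sigma\Delta_2$ have positive eigenvalues.*

*Proof.* Let $g(\Gamma)=\Gamma(I+B\Gamma)^{-1}$, which is twice the gradient of $\phi(\Gamma,\cdot)$ at $B$. The map $g$ is a bijection from the positive semidefinite cone onto the convex set $\{J\succeq0:B^{1/2}JB^{1/2}\prec I\}$, with inverse $g^{-1}(J)=J(I-BJ)^{-1}$. Both maps preserve order, because

$$\begin{aligned}x^Tg(\Gamma)x&=\min_w\big[(x-B^{1/2}w)^T\Gamma(x-B^{1/2}w)+\|w\|^2\big],\\ x^Tg^{-1}(J)x&=\max_w\big[(x+B^{1/2}w)^TJ(x+B^{1/2}w)-\|w\|^2\big].\end{aligned}$$

Let $\Phi=\lambda g(\Gamma_0)+\bar\lambda g(\Gamma_2)-g(\Gamma_1)$. Write $\Phi=M_1-M_0$, where $K^{1/2}M_1K^{1/2}$ and $K^{1/2}M_0K^{1/2}$ are the positive and negative parts of $K^{1/2}\Phi K^{1/2}$. The maximum of $\operatorname{tr}(\Phi B')$ over $0\preceq B'\preceq K$ is $\operatorname{tr}(M_1K)$, and by assumption $B$ attains it. Hence

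$$BM_0=0,\qquad(K-B)M_1=0. \tag{17}$$

For $k=0,2$, set $\tilde\Gamma_k=\Gamma_k+M_0$. By (17),

$$\phi(\tilde\Gamma_k,B)=\phi(\Gamma_k,B),\qquad g(\tilde\Gamma_k)=g(\Gamma_k)+M_0,\qquad k=0,2. \tag{18}$$

Define $\tilde\Gamma_1$ by

$$g(\tilde\Gamma_1)=\lambda g(\tilde\Gamma_0)+\bar\lambda g(\tilde\Gamma_2)=g(\Gamma_1)+M_1. \tag{19}$$

All the stated order relations follow from the monotonicity of $g$ and $g^{-1}$. Since $\phi(\Gamma,K)-\phi(\Gamma,B)=\frac12\log\det(I+(K-B)g(\Gamma))$, equations (17) and (19) also give

$$\phi(\tilde\Gamma_1,K)-\phi(\tilde\Gamma_1,B)=\phi(\Gamma_1,K)-\phi(\Gamma_1,B). \tag{20}$$

Because $\Delta_0$ and $\Delta_2$ are semidefinite, the left side of (16) is a concave function of $\Sigma$ on a convex domain. The point $\Sigma^*=\Sigma(\tilde\Gamma_1,B)$ lies in this domain, by Lemma 2 applied to a Gaussian vector. Using (14), the gradient of $\log\det(I+\Sigma\Delta_k)$ at $\Sigma^*$ is

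$$\Delta_k(I+\Sigma^*\Delta_k)^{-1}=(I+\tilde\Gamma_1B)\big[g(\tilde\Gamma_k)-g(\tilde\Gamma_1)\big](I+B\tilde\Gamma_1).$$

By (19), the weighted sum of these two gradients vanishes, so $\Sigma^*$ is a maximizer. By (14), (18) and (20), the value at $\Sigma^*$ is the right side of (16). $\square$

We now consider a sequence of codes that achieves $(R_1,R_2)$, and write $W=(W_1,W_2)$. By Fano's inequality and (3), there is $\delta=\delta_n\to0$ such that

$$H(W|Y^n)\le n\delta,\qquad n(R_1+R_2)\le H(W|Z^n)+n\delta.$$

**Step 1: the max-min problem.** Let $F_l=[I\ \ 0]$, so that $S_l=F_lV_l$. Define

$$K_l=\frac1n\sum_{i=1}^n\mathrm E\,V_{li}V_{li}^T+\frac1nI,$$

$$\Gamma_{l1}=H_l^TH_l,\qquad\Gamma_{l2}=G_l^TG_l,\qquad\Gamma_{l0}=\Gamma_{l2}+nF_l^TF_l.$$

Thus $\Gamma_{l0}$ describes a wire-tapper who also observes the state almost perfectly. For $0\preceq B_l\preceq K_l$, let

$$\begin{aligned}\rho_1&=\sum_l\Big[\phi(\Gamma_{l1},K_l)-\phi(\Gamma_{l1},B_l)+\phi(\Gamma_{l0},B_l)-\frac{m_l}2\log(1+n)\Big],\\ \rho_2&=\sum_l\Big[\phi(\Gamma_{l1},K_l)-\phi(\Gamma_{l1},B_l)+\phi(\Gamma_{l2},B_l)-\phi(\Gamma_{l2},K_l)\Big].\end{aligned}$$

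Put $d_1=\rho_1-R_1$ and $d_2=\rho_2-R_1-R_2$. Choose $(B_1,\ldots,B_L)$ to maximize $\min\{d_1,d_2\}$ over this compact convex set. There are three cases at the maximizer.

- If $d_1<d_2$, let $\lambda=1$.
- If $d_1>d_2$, let $\lambda=0$.
- If $d_1=d_2$, no feasible direction gives both functions a positive derivative. By the minimax theorem, there is $\lambda\in[0,1]$ for which no feasible direction gives $\lambda d_1+\bar\lambda d_2$ a positive derivative.

In each case $\lambda d_1+\bar\lambda d_2=\min\{d_1,d_2\}$, and every subchannel satisfies the hypothesis of Lemma 3 with this $\lambda$. We will show that $\lambda d_1+\bar\lambda d_2\ge-2\delta$.

**Step 2: the degraded channel.** We drop the superscript $n$, and omit the index $l$ when all subchannels are meant. Let $O_l$, $\tilde Y_l$ and $\tilde Z_l$ be observations of $V_l$ with the precisions $\tilde\Gamma_{l0}$, $\tilde\Gamma_{l1}$ and $\tilde\Gamma_{l2}$ of Lemma 3. We construct them by successively appending independent observations to $Z_l$. Then

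$$V_l\to O_l\to\tilde Y_l\to\tilde Z_l\to Z_l,$$

and each output contains the next. Since $\tilde\Gamma_{l1}\succeq\Gamma_{l1}$, we have $H(W|\tilde Y)\le n\delta$. Define

$$\Omega_l=\big(W,(\tilde Y_j)_{j\ne l}\big),\qquad\Sigma_l=\frac1n\sum_i\mathrm E\,\mathrm{Cov}(V_{li}|\tilde Y_l,\Omega_l).$$

Given $V_l$, the outputs of subchannel $l$ are independent of $W$ and of all variables of the other subchannels. Hence adding such variables to the conditioning cannot increase the mutual information between $V_l$ and an output of subchannel $l$. We use this fact with the chain rule in Steps 3 and 4.

**Step 3: the message rate.** Since $W_1$ is independent of $S$,

$$\begin{aligned}nR_1&\le I(W_1;O|S)+n\delta\le I(V;O)-I(S;O)+n\delta\\ &\le I(V;\tilde Y)+I(V;O|\tilde Y,W)-I(S;O)+2n\delta\\ &\le\sum_l\big[I(V_l;\tilde Y_l)+I(V_l;O_l|\tilde Y_l,\Omega_l)-I(S_l;O_l)\big]+2n\delta.\end{aligned}$$

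The second line uses $H(W|\tilde Y)\le n\delta$. The third also uses the independence of the states.

In the last sum, the first term is at most $n\phi(\tilde\Gamma_{l1},K_l)$, and Lemma 2 bounds the second. Since $\tilde\Gamma_{l0}\succeq nF_l^TF_l$ and the state is i.i.d. standard Gaussian, $I(S_l;O_l)\ge\frac{nm_l}2\log(1+n)$. Therefore

$$R_1\le\sum_l\Big[\phi(\tilde\Gamma_{l1},K_l)+\frac12\log\det(I+\Sigma_l\Delta_{l0})-\frac{m_l}2\log(1+n)\Big]+2\delta. \tag{21}$$

**Step 4: the total secret rate.** We have

$$\begin{aligned}n(R_1+R_2)-2n\delta&\le I(W;\tilde Y|Z)=I(V;\tilde Y|Z)-I(V;\tilde Y|Z,W)\\ &\le I(V;\tilde Y|Z)-I(V;\tilde Y|\tilde Z,W)\\ &\le\sum_l\big[I(V_l;\tilde Y_l|Z_l)-I(V_l;\tilde Y_l|\tilde Z_l,W,\tilde Y_{<l},\tilde Z_{>l})\big]\\ &\le\sum_l\big[I(V_l;\tilde Y_l|Z_l)-I(V_l;\tilde Y_l|\tilde Z_l,\Omega_l)\big].\end{aligned}$$

Linear estimation shows that the average error covariance of $V_l$ given $Z_l$ is at most $\Sigma(\Gamma_{l2},K_l)$. By Lemma 2 and (14), the first term in the last sum is thus at most $n[\phi(\tilde\Gamma_{l1},K_l)-\phi(\Gamma_{l2},K_l)]$. For the second term, we apply Lemma 2 with $\Gamma=\tilde\Gamma_{l1}$ and $\Gamma'=\tilde\Gamma_{l2}$. We obtain

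$$R_1+R_2\le\sum_l\Big[\phi(\tilde\Gamma_{l1},K_l)+\frac12\log\det(I+\Sigma_l\Delta_{l2})-\phi(\Gamma_{l2},K_l)\Big]+2\delta. \tag{22}$$

The same $\Sigma_l$ appears in (21) and (22). We add these inequalities with weights $\lambda$ and $\bar\lambda$, and apply (16). This gives $\lambda d_1+\bar\lambda d_2\ge-2\delta$. By Step 1,

$$R_1\le\rho_1+2\delta,\qquad R_1+R_2\le\rho_2+2\delta. \tag{23}$$

**Step 5: the limit.** The matrices $K_l$ and $B_l$ are bounded, so they converge along a subsequence of block lengths. For the limiting matrices, let $V_l=U_l+V_l'$, where $U_l$ and $V_l'$ are independent zero mean Gaussian vectors with covariances $K_l-B_l$ and $B_l$. The state is then standard, and the power constraint holds. The quantity $\rho_2$ converges to the second sum in (4).

For $\rho_1$, equation (14) gives

$$\phi(\Gamma_{l0},B_l)-\frac{m_l}2\log(1+n)=\phi(\Gamma_{l2},B_l)+\frac12\log\det\frac{I+nF_l\Sigma(\Gamma_{l2},B_l)F_l^T}{1+n}.$$

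The right side converges to $I(V_l;Z_l|U_l)-I(S_l;U_l,Z_l)$. This limit cannot be $-\infty$, because of (23) and because all terms of $\rho_1$ are bounded above. Hence $I(U_l;S_l)<\infty$, and the limit equals $I(X_l;Z_l|S_l,U_l)-I(U_l;S_l)$. Thus (23) yields (4). The set defined by (4) is closed by the same compactness argument, so it contains $\mathcal C$. $\square$

# B Proof of the Achievability in Theorem 2

We use the soft covering lemma [21] in the following form. Draw $e^{nR}$ sequences i.i.d. from $P_U$, and pass a uniformly chosen one through the memoryless channel $P_{T|U}$. If $R>I(U;T)$, the expected total variation distance between the output law and $P_T^n$ tends to zero.

Fix a choice in $\mathcal G$, independent across subchannels, and a pair in (6) with $R_1+R_2>0$. Let $U,S,X,Y,Z$ now denote the variables stacked over $l\in A$. After scaling the pair down slightly, we may assume that $R_1+R_2<I(U;Y)-I(U;Z)$.

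**The public link.** On each subchannel in $A^c$, dirty paper coding [3, 22] achieves every rate below $I(X_l;Y_l|S_l)$ with power at most $\mathrm E\|X_l\|^2$. We also append $\epsilon n$ channel uses, in which a dirty paper code of positive rate is sent with power $P/2$. Together these codes reliably carry a uniform index $J$ with $e^{nR_J}$ values, for some

$$R_J>\sum_{l\in A^c}I(X_l;Y_l|S_l).$$

The wire-tapper's outputs on this link depend on the rest of the scheme only through $J$. We may therefore give it $J$ instead.

**The code.** By (6), we can choose $R_3$ slightly below $I(U;Y)-R_1-R_2$ such that

$$R_1+R_2+R_3<I(U;Y),\qquad R_3>I(U;Z),\qquad R_2+R_3+R_J>I(U;S). \tag{24}$$

Generate i.i.d. codewords $U^n(w_1,w_2,w_3,j)$, whose indices have rates $R_1,R_2,R_3,R_J$. Define an *ideal* distribution in which the four indices are independent and uniform, and $(S^n,X^n)$ is generated from the selected codeword through $P_{SX|U}$. Given $(W_1,S^n)$, the actual encoder draws $(W_2,W_3,J,X^n)$ from the ideal conditional distribution. It sends $X^n$ over $A$ and $J$ over the link.

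**Analysis.** The total variation distance between the actual and ideal distributions equals that between their marginals on $(W_1,S^n)$. Its expectation vanishes by soft covering and the third inequality in (24). Under the ideal distribution, on average over codebooks, the following hold.

1. The destination recovers $J$. It then recovers $(W_1,W_2,W_3)$, by the channel coding theorem and the first inequality in (24).
2. The law of $(W_1,W_2,J,Z^n)$ approaches the product of the uniform laws and $P_Z^n$ in total variation, by soft covering and the second inequality in (24).
3. The total energy is at most $(1+\epsilon)nP$ with probability tending to one, by the law of large numbers.

If the energy bound would be violated, the encoder sends zero. This changes the distribution by $o(1)$ in total variation.

Hence there is a sequence of codebooks for which the error probability vanishes and $(W_1,W_2)$ is, up to $o(1)$ in total variation, uniform and independent of all the wire-tapper's outputs. Since this pair takes $e^{n(R_1+R_2)}$ values, its equivocation is $n(R_1+R_2)-o(n)$. Thus $(R_1,R_2)/(1+\epsilon)$ is achievable. Letting $\epsilon\to0$ completes the proof. $\square$
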